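\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}

\title{A Short Proof of Convergence for the Discrete Inverse Problem\\ of Rough Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrish, Papamarkou, Papavasiliou and Zhao calibrate a piecewise linear control to discrete observations of a rough differential equation. Their main theorem says that, if the It\^o--Lyons map has a weakly continuous inverse, the calibrated controls approach in $p$-variation the set of rough paths that generate the observed trajectory. We give a short proof for every $p\ge1$. It rests on an elementary inequality for paths that vanish on a grid, and it needs neither the inverse function theorem nor an auxiliary solution of the continuous problem. The same inequality yields their theorem for general approximating families. For $p<3$, we also show that the controls with small increments converge to the true driver with no assumption on the inverse.

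Finally, we consider their theorem that the signature algorithm converges uniformly in the sampling interval. We prove it for $p\le3$, by viewing all the iterates together as one time-reversible scheme, and we show by an example that it fails for every $p>3$.
\end{abstract}

\section{Introduction}

Let $Y=I(\X)$ solve the rough differential equation
\begin{equation}\label{eq:main}
dY_t=f(Y_t)\,d\X_t,\qquad Y_0=y_0,\quad 0\le t\le T.
\end{equation}
Here $\X$ is a geometric $p$-rough path above an $\R^m$-valued path $X$, and $f:\R^d\to L(\R^m,\R^d)$ is ${\rm Lip}(\gamma)$ with $\gamma>p\ge1$. In particular, $f$ is bounded and Lipschitz. The inverse problem asks for the control when one trajectory $y$ of the response is known. With observations on a grid, it is natural to look for a piecewise linear control whose response passes through them, and then to refine the grid.

Papavasiliou and Taylor \cite{PT} used this calibration to construct likelihoods. Its convergence is the subject of the paper \cite{MPPZ} by Morrish, Papamarkou, Papavasiliou and Zhao, and a case with a scalar fractional Brownian driver is treated in \cite{ABP}. Bailleul and Diehl \cite{BD} study a different inverse problem, in which responses from several initial conditions are observed.

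The main convergence theorem is \cite[Theorem 3.8]{MPPZ}. The argument there, the only general one we know, compares the calibrated control with the interpolation of a true control. This takes a sensitivity equation, a quantitative inverse function theorem, and the construction of a new rough path through all dyadic scales. We compare the calibrated \emph{response} with the interpolation of the \emph{data}. The two agree on the grid, so their distance can be estimated one interval at a time, and on one interval it is the distance between a short arc and its chord.

In section \ref{sec:general}, we prove the inequality that permits this localization and deduce the general convergence theorem \cite[Theorem 2.8]{MPPZ}. Inequalities of this kind, and their application to linear interpolation, are classical \cite[Chapter 5]{FV}.

In section \ref{sec:pwl}, we prove the main theorem (theorem \ref{thm:main}). The whole proof consists of lemma \ref{lem:glue} and sections \ref{sec:cal}--\ref{sec:conv}, and the only result on rough paths that it uses is the continuity of $I$. It also shows that the assumption on the inverse, with its uniform constants, forces $f$ to be constant. We therefore prove the theorem under a weaker, pointwise assumption as well, and in section \ref{sec:free} we remove that assumption for $p<3$.

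In section \ref{sec:alg}, we turn to the remaining theorem, \cite[Theorem 4.8]{MPPZ}, on the signature algorithm. It does not hold in the generality stated: we prove it for $p\le3$ and disprove it for $p>3$. We borrow several ideas from numerical analysis. Reversible schemes have even order \cite[Section II.3]{HLW}. A scheme can be compared with the equation driven by a piecewise linear path \cite{DNT}, and can be regarded as an exact solution with a perturbed driver \cite{AN}. Sums of cubed increments govern the error of the Crank--Nicolson scheme \cite{NN}.

\subsection{Notation}
\begin{itemize}
\item The grid is $t_k=k\delta$, $0\le k\le N=T/\delta$, and $J_k=[t_{k-1},t_k]$. For a path $z$, we write $z_{s,t}=z_t-z_s$ and $\Delta_kz=z_{t_{k-1},t_k}$, and $z^\delta$ is its piecewise linear interpolation on the grid.
\item $\|z\|_{p,J}$ is the $p$-variation of $z$ on an interval $J$. We omit $J$ when it is $[0,T]$.
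\item Bold letters denote rough paths, and paths of bounded variation carry their canonical lifts. For two rough paths, we set
\[
v_j(J)=\sup\sum_{[s,t]}|\Z^j_{s,t}-\Z'^{\,j}_{s,t}|^{p/j},\qquad
\rho_J(\Z,\Z')=\max_{1\le j\le\lfloor p\rfloor}v_j(J)^{j/p},
\]
with the supremum over partitions of $J$. Each $v_j$ is superadditive. The $\rho$-distance from a rough path to a set is denoted by $d_p$.
\item Constants $C$, and those implicit in $O(\cdot)$, do not depend on $\delta$ or $k$.
\end{itemize}

\section{General framework}\label{sec:general}

We fix a trajectory $y=I(\X)$ and recall the two problems posed in \cite{MPPZ}.

\begin{definition}[Inverse problems]
The solutions of the \emph{continuous inverse problem} form the set $\mathcal I^{-1}(y)$ of geometric $p$-rough paths $\Z$ with $I(\Z)=y$. A path $\hat X$ from a prescribed family of bounded variation paths solves the \emph{discrete inverse problem} if $\hat Y=I(\hat\X)$ equals $y$ on the grid. We leave the dependence of $\hat X$ and $\hat Y$ on $\delta$ implicit.
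\end{definition}

The statement to be proved is
\begin{equation}\label{eq:goal}
\lim_{\delta\to0}d_p\big(\hat\X,\mathcal I^{-1}(y)\big)=0.
\end{equation}

\begin{definition}\label{def:wci}
As in \cite[Definition 2.5]{MPPZ}, $I$ has a \emph{weakly continuous inverse} if there are $\epsilon,C>0$ such that
\[
d_p\big(\Z,\mathcal I^{-1}(Y')\big)\le C\|I(\Z)-Y'\|_p
\]
for all geometric $p$-rough paths $\Z$ and all paths $Y'$ from $y_0$ with $\|I(\Z)-Y'\|_p<\epsilon$. We say that the inverse is \emph{continuous at $y$} if $\|I(\Z_n)-y\|_p\to0$ implies $d_p(\Z_n,\mathcal I^{-1}(y))\to0$.
\end{definition}

The first property implies the second, and the second reduces \eqref{eq:goal} to $\|\hat Y-y\|_p\to0$.

We use Lyons' Universal Limit Theorem in the following forms. For ${\rm Lip}(\gamma)$ vector fields on Banach spaces, $\gamma>p$, the joint lift of driver and solution depends on the driver in a $\rho$-uniformly continuous way on bounded sets of geometric $p$-rough paths (\cite[Theorem 4.1.1]{Lyons}, \cite[Chapter 6]{LQ}). In finite dimensions, two solutions on $J$ with the same initial value, driven by $\Z$ and $\Z'$ from a bounded set, satisfy
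\begin{equation}\label{eq:lip}
\|Y-Y'\|_{p,J}\le C\rho_J(\Z,\Z')
\end{equation}
(the $p$-variation form of \cite[Theorem 10.26]{FV}).

\subsection{Convergence for general families of controls}

\begin{lemma}\label{lem:glue}
If a path $h$ vanishes on the grid, then $\|h\|_p\le2\big(\sum_k\|h\|_{p,J_k}^p\big)^{1/p}$.
\end{lemma}

\begin{proof}
Take a partition of $[0,T]$. If one of its intervals $[s,t]$ contains grid points, let $u\le u'$ be the first and the last. Then $h_{s,t}=h_{s,u}+h_{u',t}$, so $|h_{s,t}|^p\le2^p(|h_{s,u}|^p+|h_{u',t}|^p)$. After these replacements the intervals still do not overlap, and each lies in a single $J_k$. Summing gives the result.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.8]{MPPZ}}]
Let $\hat X$ solve the discrete inverse problem. Suppose that there are rough paths $\X_\delta\to\X$, a control $\omega$ and numbers $\eta(\delta)\to0$ such that $\rho_{J_k}(\hat\X,\X_\delta)\le\eta(\delta)\omega(J_k)^{1/p}$ for all $k$. If the inverse is continuous at $y$, then \eqref{eq:goal} holds.
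\end{theorem}

\begin{proof}
On each $J_k$, the paths $\hat Y$ and $y$ start at the same point and their drivers are bounded uniformly in $k$ and $\delta$. Lemma \ref{lem:glue}, estimate \eqref{eq:lip}, and the superadditivity of $\omega$ and of the $v_j$ give
\[
\|\hat Y-y\|_p^p\le C\sum_k\rho_{J_k}(\hat\X,\X)^p
\le C\big(\eta(\delta)^p\omega(0,T)+\rho(\X_\delta,\X)^p\big)\to0.\qedhere
\]
\end{proof}

\section{Piecewise Linear Approximations}\label{sec:pwl}

From now on we work under the standing assumptions of \cite[Section 3]{MPPZ}. The grids are dyadic, the lifts $\X^\delta$ of the interpolations $X^\delta$ converge to $\X$, $m=d$, and $f(z)$ has an inverse $g(z)$ for every $z$. The control $\hat X$ starts at $0$ and is linear on each $J_k$, with increment $a_k=\Delta_k\hat X$.

\subsection{Calibration}\label{sec:cal}

Let $F(z,a)$ be the value at time $1$ of the solution of $\dot x=f(x)a$, $x_0=z$. The discrete inverse problem is the system
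\begin{equation}\label{eq:cal}
F(y_{t_{k-1}},a_k)=y_{t_k},\qquad k=1,\dots,N.
\end{equation}
Fix $\Lambda>{\rm Lip}(f)\sup|f|$. The curve $x$ has speed at most $|a|\sup|f|$, so
\begin{equation}\label{eq:arc}
|\dot x_s-\dot x_t|\le\Lambda|a|^2\quad(0\le s,t\le1),\qquad\text{and hence}\qquad
|F(z,a)-z-f(z)a|\le\Lambda|a|^2.
\end{equation}
Put $\kappa=1/\max_t|g(y_t)|$ and $r_0=\kappa/(2\Lambda)$. We call a solution of \eqref{eq:cal} \emph{local} if $|a_k|\le r_0$ for all $k$.

\begin{lemma}\label{lem:local}
Local solutions exist for all small $\delta$, and they satisfy $|a_k|\le2|\Delta_ky|/\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:arc}, a local solution satisfies $\kappa|a_k|\le|\Delta_ky|+\Lambda|a_k|^2\le|\Delta_ky|+\kappa|a_k|/2$, which is the bound. Again by \eqref{eq:arc}, the continuous map $a\mapsto a-g(y_{t_{k-1}})\big(F(y_{t_{k-1}},a)-y_{t_k}\big)$ sends the ball $|a|\le r_0$ into itself once $|\Delta_ky|\le\kappa r_0/2$. Brouwer's theorem gives a fixed point, which solves \eqref{eq:cal}.
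\end{proof}

\subsection{Convergence for piecewise linear controls}\label{sec:conv}

\begin{proposition}\label{prop:resp}
For local solutions, $\|\hat Y-y\|_p\to0$ as $\delta\to0$.
\end{proposition}

\begin{proof}
On $J_k$, the velocity of $y^\delta$ is the mean velocity of $\hat Y$. Thus \eqref{eq:arc} gives $\|\hat Y-y^\delta\|_{1,J_k}\le\Lambda|a_k|^2$, and by lemmas \ref{lem:glue} and \ref{lem:local},
\[
\|\hat Y-y^\delta\|_p\le C\Big(\sum_k|\Delta_ky|^{2p}\Big)^{1/p}\le C\|y\|_p\max_k|\Delta_ky|\to0.
\]
It remains to see that $y^\delta\to y$. Every path $z$ satisfies $\|z-z^\delta\|_{p,J_k}\le2\|z\|_{p,J_k}$, so $\|z-z^\delta\|_p\le4\|z\|_p$ by lemma \ref{lem:glue}. Applying this to $y-z$, we get
\[
\|y-y^\delta\|_p\le4\|y-z\|_p+\|z-z^\delta\|_1.
\]
Take $z=I(\X^{\delta'})$. This path is piecewise $C^1$, so the last term tends to $0$ with $\delta$. By continuity of $I$, the other term tends to $0$ with $\delta'$.
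\end{proof}

The theorem in \cite{MPPZ} allows any solution of \eqref{eq:cal}. The next lemma shows that, under its assumptions, there are no non-local solutions to consider.

\begin{lemma}\label{lem:rigid}
If $I$ has a weakly continuous inverse, then $f$ is constant.
\end{lemma}

\begin{proof}
Fix $z,b,h\in\R^d$ with $|h|<\epsilon$. Consider the loop $\sigma_t=z+\min(t,T-t)b$ and its control $W=\int g(\sigma)\,d\sigma$. Let $Y$ move linearly from $y_0$ to $z$ during $[0,T/2]$ and then make $n$ laps of $\sigma$. It is the response to $Z=\int g(Y)\,dY$. The path $Y'_t=Y_t+\min(2t/T,1)h$ satisfies $\|Y-Y'\|_p=|h|$. Hence $Y'=I(\Z')$ for some $\Z'$ with $\rho(\Z,\Z')\le C\epsilon+1$, a bound independent of $n$.

By superadditivity, $\sum_jv_j(J)=O(1/n)$ on the time interval $J$ of some lap. Restrict $\Z'$ to $J$ and rescale time to $[0,T]$. As $n\to\infty$, the resulting rough paths converge to $\mathbf W$, and each has the response $\sigma+h$ from the initial value $z+h$. By continuity, so does $\mathbf W$. Differentiating at $t=0$ gives $f(z+h)g(z)b=b$. Thus $f(z+h)=f(z)$ whenever $|h|<\epsilon$.
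\end{proof}

This brings us to the main theorem. Case (i) is \cite[Theorem 3.8]{MPPZ}, without the additional assumption $f\in{\rm Lip}(2)$ made there.

\begin{theorem}\label{thm:main}
Let $p\ge1$, and let $\hat X$ be a piecewise linear solution of the discrete inverse problem for each small dyadic $\delta$. Then \eqref{eq:goal} holds in each of the following cases:
\begin{itemize}
\item[(i)] $I$ has a weakly continuous inverse;
\item[(ii)] the inverse is continuous at $y$, and $\hat X$ is local for small $\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Case (ii) follows from proposition \ref{prop:resp} and definition \ref{def:wci}. In case (i), lemma \ref{lem:rigid} gives $a_k=g\,\Delta_ky$. So $\hat X$ is local for small $\delta$, and (ii) applies.
\end{proof}

\begin{remark}
Locality is needed in (ii). On $\R^3$, take the field of rotations
\[
f(z)a=\frac{(1-|z|^2)a+2(z\cdot a)z+2z\times a}{1+|z|^2},
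\]
with $p<2$, $X=0$ and $y\equiv e_1$. The inverse is the Young integral $Y\mapsto\int g(Y)\,dY$, so it is continuous at $y$ and $\mathcal I^{-1}(y)=\{0\}$. The horizontal unit circle is an orbit of $f(\cdot)e_3$ of period $2\pi$. Thus $a_k=2\pi e_3$ solves \eqref{eq:cal} for every $\delta$, and these controls diverge.
\end{remark}

\subsection{Removing the assumption on the inverse for $p<3$}\label{sec:free}

Here we use two more standard estimates. Young's inequality \cite{Young} says that, for $1/p+1/q>1$,
\[
\Big|\int_s^tB_{s,u}\,dA_u\Big|\le C\|B\|_{p,[s,t]}\|A\|_{q,[s,t]},
\]
and likewise for Riemann sums. Davie's estimate (\cite{Davie}, \cite[Corollary 10.15]{FV}) says that, for $p<3$, $f\in{\rm Lip}(2)$ and a control $\omega$ of $\X$,
\[
y_{s,t}=f(y_s)X_{s,t}+(Df\,f)(y_s)\X^2_{s,t}+O\big(\omega(s,t)^{3/p}\big).
\]

\begin{proposition}\label{prop:free}
If $p<3$ and $f$ is also ${\rm Lip}(2)$, then local solutions satisfy $\rho(\hat\X,\X)\to0$.
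\end{proposition}

\begin{proof}
Write $x_k=\Delta_kX$, $\omega_k=\omega(J_k)$ and $B_k=(g\,Df\,f)(y_{t_{k-1}})$. We have $\max_k\omega_k\to0$ and $\sum_k\omega_k\le C$, and lemma \ref{lem:local} gives $a_k=O(\omega_k^{1/p})$. Comparing Davie's estimate with the Taylor expansion of \eqref{eq:cal}, we find
\[
a_k+\tfrac12B_ka_k^{\otimes2}=x_k+B_k\X^2_{t_{k-1},t_k}+O(\omega_k^{3/p}).
\]
In particular $a_k-x_k=O(\omega_k^{2/p})$. If $p<2$, then $H=\hat X-X^\delta$ tends to $0$ in $1$-variation and we are done.

If $p\ge2$, put $q=p/2$ and substitute this bound back to obtain
\[
\Delta_kH=B_kA_k+O(\omega_k^{3/p}),\qquad A_k=\X^2_{t_{k-1},t_k}-\tfrac12x_k^{\otimes2}.
\]
By Chen's identity, the sum of the $A_k$ between grid points $s<t$ equals $\X^2_{s,t}-(\X^\delta)^2_{s,t}$. So their partial sums have $q$-variation at most $\rho(\X,\X^\delta)$. The sequence $(B_k)$ is bounded and has bounded $p$-variation. Young's inequality therefore gives
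\[
\|H\|_q\le C\rho(\X,\X^\delta)+C\sum_k\omega_k^{3/p}\to0,
\]
where we used that the $q$-variation of a piecewise linear path is attained on its vertices. Finally,
\[
\hat\X^2_{s,t}-(\X^\delta)^2_{s,t}=\int_s^tX^\delta_{s,u}\otimes dH_u+\int_s^tH_{s,u}\otimes d\hat X_u=O\big(\|H\|_{q,[s,t]}\big),
\]
again by Young's inequality. Hence $\rho(\hat\X,\X^\delta)\le C\|H\|_q\to0$.
\end{proof}

\section{The Signature Algorithm}\label{sec:alg}

\subsection{Description of the algorithm}

Let $\ell(z,z')=\int_0^1g(z+u(z'-z))(z'-z)\,du$ be the integral of $g$ along a segment, so that $\ell(z',z)=-\ell(z,z')$. The algorithm of \cite[Proposition 4.4]{MPPZ} produces piecewise linear controls $\tilde X(n)$. Their increments $\xi^n_k$ and their responses $z^n_k$ at the times $t_k$ are given by $z^n_0=y_0$ and
\begin{equation}\label{eq:alg}
\begin{gathered}
\xi^0_k=\ell(y_{t_{k-1}},y_{t_k}),\qquad z^n_k=F(z^n_{k-1},\xi^n_k),\\
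\xi^{n+1}_k=\xi^n_k+\ell(z^n_k,y_{t_k})-\ell(z^n_{k-1},y_{t_{k-1}}).
\end{gathered}
\end{equation}
Theorem 4.8 of \cite{MPPZ} asserts that, for some $\delta_0>0$,
\begin{equation}\label{eq:unif}
\lim_{n\to\infty}\sup_{\delta<\delta_0}\rho\big(\tilde\X(n),\hat\X\big)=0.
\end{equation}
It assumes expansions of the It\^o map and its inverse to all orders, a control $\omega$ with $\omega(J_k)=O(\delta)$, and a small initial error. We read the first assumption as including $f\in C^\infty$. From the second we keep only that $\hat\X$ is bounded uniformly in $\delta$, which is automatic for $p<3$ by proposition \ref{prop:free}. From the third we keep only that $\hat X$ is local, which follows because $\max_k|\xi^0_k|\to0$.

\subsection{Proof of convergence for $p\le3$}

Let $\hat X$ be local and $p\le3$. Then
\begin{equation}\label{eq:cubes}
\alpha:=\max_k|a_k|\to0,\qquad\sum_k|a_k|^3\to0.
\end{equation}
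For the second limit, use lemma \ref{lem:local} and $(\sum_k|\Delta_ky|^3)^{1/3}\le\|y-z\|_p+(\sum_k|\Delta_kz|^3)^{1/3}$, with the Lipschitz path $z=I(\X^{\delta'})$.

\begin{lemma}\label{lem:pert}
Suppose that \eqref{eq:cubes} holds and that $\hat\X$ is bounded. Let $R$ be a piecewise $C^1$ path in a Banach space, with $|\dot R|\le C|a_k|^2/\delta$ on $J_k$ and $|\Delta_kR|\le C|a_k|^3$. Then the lifts $\mathbf S$ of $(\hat X,0)$ and $\mathbf S'$ of $(\hat X,R)$ satisfy $\rho(\mathbf S,\mathbf S')\to0$, for the projective tensor norms.
\end{lemma}

\begin{proof}
Let $\omega$ control $\hat\X$, with $\omega(0,T)\le C$. On a subinterval of $J_k$ of length $u\delta$, the $j$th levels of the two lifts differ by $O\big(|a_k|(u|a_k|)^j\big)$. Together with the bound on $\Delta_kR$, this shows that the lifts over the whole of $J_k$ differ by an element $D_k=O(|a_k|^3)$ of the truncated tensor algebra.

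For grid points $s<t$, expand $\mathbf S'_{s,t}=\prod_{J_k\subset[s,t]}(\mathbf S_{t_{k-1},t_k}+D_k)$. Each run of consecutive factors $\mathbf S$ is an increment of $\mathbf S$, so its norm is at most a constant $M$. Therefore
\[
|\mathbf S'_{s,t}-\mathbf S_{s,t}|\le M\Big(\prod_{J_k\subset[s,t]}(1+M|D_k|)-1\Big)\le C\sum_{J_k\subset[s,t]}|a_k|^3.
\]
For general $s<t$, split $[s,t]$ at its first and last grid points, if it has any. Chen's identity gives
\[
|\mathbf S'^{\,j}_{s,t}-\mathbf S^j_{s,t}|\le C\alpha\,\omega(s,t)^{j/p}+C\sum_{J_k\subset[s,t]}|a_k|^3.
\]
Since $p/j\ge1$, it follows that $\rho(\mathbf S,\mathbf S')\le C\alpha+C\sum_k|a_k|^3$.
\end{proof}

\begin{theorem}
Let $p\le3$ and $f\in C^\infty$. Let $\hat X$ be local, with $\hat\X$ bounded uniformly in $\delta$. Then, for every $\theta\in(0,1)$,
\[
\lim_{\delta\to0}\ \sup_{n\ge0}\ \theta^{-n}\rho\big(\tilde\X(n),\hat\X\big)=0.
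\]
In particular, \eqref{eq:unif} holds.
\end{theorem}

\begin{proof}
\emph{All the iterates as one scheme.} Give $\R^d$ the maximum norm. Let $E$ be the Banach space of sequences $h=(h^n)_{n\ge0}$ in $\R^d$ with $\|h\|=\sup_n\theta^{-n}|h^n|<\infty$. Set
\[
w_k=\Big(y_{t_k},\ \big(z^n_k-y_{t_k}\big)_n,\ \big(\tilde X(n)_{t_k}-\hat X_{t_k}\big)_n\Big),\qquad\text{so that } w_0=(y_0,0,0).
\]
Then \eqref{eq:alg} reads $w_k=\Phi(w_{k-1},a_k)$, where $\Phi\big((v,h,\zeta),a\big)=(v_+,h_+,\zeta+\eta)$ is defined by
\begin{align*}
v_+&=F(v,a),&h^n_+&=F(v+h^n,a+\eta^n)-v_+,\\
\eta^0&=\ell(v,v_+)-a,&\eta^{n+1}&=\eta^n+\ell(v_++h^n_+,v_+)-\ell(v+h^n,v).
\end{align*}

A smooth function that vanishes at $0$, applied termwise, gives a smooth map of such sequence spaces, with derivatives bounded on bounded sets. Indeed, it can be written as $G(x)x$, where $G$ acts smoothly on bounded sequences. The same holds with smooth dependence on finitely many parameters. This applies to $h_+^n$ and $\eta^{n+1}$ as functions of $(h^n,\eta^n)$, with parameters $(v,a)$. Since the shift is bounded on $E$, the second line is a smooth fixed point equation for $\eta\in E$.

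At $a=h=\eta=0$, its right-hand side vanishes, and so does its derivative in $\eta$, because ${\rm Id}-g(v)f(v)=0$. Fix $K>1+\max_t|y_t|$. By the contraction principle with parameters, there is $r>0$ such that $\Phi$ takes values in $\R^d\times E\times E$ and is smooth, with bounded derivatives, for $|v|<2K$ and $\|h\|,\|\zeta\|,|a|<2r$.

We have $\Phi(w,0)=w$. Put $V(w)=\partial_a\Phi(w,0)$. When $h=0$, the contraction gives $\|\eta\|\le C|\eta^0|=O(|a|^2)$, so
\begin{equation}\label{eq:inv}
V(v,0,0)a=(f(v)a,0,0).
\end{equation}
Apply a smooth cut-off to each scalar coordinate of $v$, $\theta^{-n}h^n$ and $\theta^{-n}\zeta^n$ in the argument of $V$. This makes $V$ globally defined and bounded, with bounded derivatives, without changing it on the convex set $U=\{|v|\le K,\ \|h\|,\|\zeta\|\le r\}$.

\emph{Reversibility.} If $w_+=\Phi(w,a)$, then $\Phi(w_+,-a)=w$. Indeed, $F(F(z,a),-a)=z$ and $\ell$ is antisymmetric, so by induction on $n$ the reversed step uses $-\eta^n$ and sends $h^n_+$ back to $h^n$. For $w,w_+\in U$ and $Q=\frac12\partial_a^2\Phi(\cdot,0)$, Taylor's formula now gives
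\[
w_+-w=V(w)a+Q(w)a^{\otimes2}+O(|a|^3),\qquad w-w_+=-V(w_+)a+Q(w_+)a^{\otimes2}+O(|a|^3).
\]
Subtracting, we obtain the trapezoidal rule
\begin{equation}\label{eq:trap}
w_+-w=\tfrac12\big(V(w)+V(w_+)\big)a+O(|a|^3).
\end{equation}

\emph{Comparison.} Let $\tau$ be the first grid time at which $\|h\|$ or $\|\zeta\|$ exceeds $r/2$, or $T$ if there is none. Let $W$ interpolate the $w_k$ linearly on $[0,\tau]$. Its steps are $O(\alpha)$, so it stays in $U$ for small $\delta$. Define $R$ on $[0,\tau]$ by $R_0=0$ and
\begin{equation}\label{eq:W}
dW=V(W)\,d\hat X+dR.
\end{equation}
After $\tau$, keep $R$ constant and continue $W$ by this equation. On each $J_k\subset[0,\tau]$, the path $V(W)$ varies by $O(|a_k|)$ and is within $O(|a_k|^2)$ of its chord. So, by \eqref{eq:trap}, $R$ satisfies the assumptions of lemma \ref{lem:pert}.

By \eqref{eq:inv}, the solution of \eqref{eq:W} with $R$ replaced by $0$ is $W'=(\hat Y,0,0)$. Let $\Z$ and $\Z'$ be the lifts of $(\hat X,W)$ and $(\hat X,W')$. Lemma \ref{lem:pert} and the Universal Limit Theorem give $\rho(\Z,\Z')\to0$. In particular, the components $h$ and $\zeta$ of $W$ tend to $0$ uniformly, so $\tau=T$ for small $\delta$.

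Let $P$ and $P_n$ be the linear maps that extract $\hat X$ and $\zeta^n$ from $(\hat X,W)$. Then $\tilde X(n)=(P+P_n)Z$, $P_nZ'=0$ and $\|P_n\|\le\theta^n$. Hence
\[
\tilde\X(n)^j-\hat\X^j=\big((P+P_n)^{\otimes j}-P^{\otimes j}\big)(\Z^j-\Z'^{\,j}),
\]
and $\rho(\tilde\X(n),\hat\X)\le C\theta^n\rho(\Z,\Z')$ with $C$ independent of $n$.
\end{proof}

\subsection{A counterexample for $p>3$}

The proof of \cite[Lemma 4.7]{MPPZ} carries an error in the response from $t_{k-1}$ to $t_k$ with a factor $O(\omega(J_k)^{1/p})$, whereas the flow gives $1+O(\omega(J_k)^{1/p})$. Errors can therefore accumulate along the grid, and for $p>3$ this can destroy uniform convergence.

\begin{proposition}
There are a bounded invertible field $f$ on $\R^2$, smooth with bounded derivatives and affine near $y$, and a path $X$ with the following properties for every $p>3$. The lifts $\X^\delta$ converge and are controlled by $C(t-s)$, the path $\hat X=X^\delta$ solves the discrete inverse problem, and $\rho(\tilde\X(0),\hat\X)\to0$. Nevertheless, \eqref{eq:unif} fails for every $\delta_0>0$.
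\end{proposition}

\begin{proof}
\emph{Construction.} Let $\psi$ be continuous, $1$-periodic, and linear on $[0,\frac14]$ and $[\frac14,1]$, with $\psi(0)=0$ and $\psi(\frac14)=3$. Put
\[
b(t)=\sum_{\nu\in\{1,2,4,8,\dots\}}\nu\,4^{-\nu/3}\psi(4^\nu t).
\]
The series converges in every H\"older norm of exponent less than $1/3$. Take $T=2$, with $X_t=(t,t)$ on $[0,1]$ and $X_t=(1+b(t),1)$ on $[1,2]$. On each half, the iterated integrals of $X^\delta$ are multiples of powers of its increments. With Chen's identity, this gives the convergence of $\X^\delta$ and the control. Let
\[
f(u,v)=\begin{pmatrix}1&0\\ \chi(v)&1\end{pmatrix},\qquad y_0=(0,e^{-1}-1),
\]
where $\chi$ is smooth, compactly supported, and equal to $v$ on $[-2,2]$. The second coordinate of the response to $X^\delta$, and hence of $y$, is $e^{t-1}-1$ on $[0,1]$ and $0$ on $[1,2]$. So $\hat X=X^\delta$ solves \eqref{eq:cal}.

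In \eqref{eq:alg}, the first coordinates are exact for every $n$. Let $x_k$ be the first coordinate of $a_k$, and let $h^n_k$ and $\eta^n_k$ be the second coordinates of $z^n_k-y_{t_k}$ and $\xi^n_k-a_k$. Whatever $\chi$ is, we have $\ell(z^n_k,y_{t_k})=(0,-h^n_k)$, so
\begin{equation}\label{eq:update}
\eta^{n+1}_k=\eta^n_k-(h^n_k-h^n_{k-1}).
\end{equation}
For $k\le K:=1/\delta$, the number $\eta^0_k$ is the error of the trapezoidal rule for $\int_{J_k}e^{t-1}dt$, so it lies in $[-\delta^3/12,-\delta^3/(12e)]$. For $k>K$ it is $0$. Hence $\rho(\tilde\X(0),\hat\X)=O(\delta^2)$, by Chen's identity.

Now let $\delta=4^{-\nu-1}$, with $\nu$ a large power of $2$. The later terms of $b$ vanish on the grid, and the earlier ones contribute $O(\nu4^{-2\nu/3})$ to each increment. So, for $k>K$, we have $x_k=\nu4^{-\nu/3}(c_k+o(1))$ uniformly in $k$, where $c_k$ runs $4^\nu$ times through $3,-1,-1,-1$. Thus
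\begin{equation}\label{eq:sums}
\sum_{k>K}x_k^3=(24+o(1))\nu^3,\qquad\sum_{k>K}|x_k|^3=O(\nu^3),\qquad\sum_{k>K}|x_k|^5=o(1).
\end{equation}

\emph{The affine model.} First run the algorithm with $\chi(v)=v$ everywhere. Then $h^n_k=e^{x_k}h^n_{k-1}+\varphi(x_k)\eta^n_k$, where $\varphi(x)=(e^x-1)/x$. By \eqref{eq:update}, the power series $H_k(\lambda)=\sum_nh^n_k\lambda^n$ satisfy $H_0=0$ and
\[
H_k=M(\lambda,x_k)H_{k-1}+\frac{\varphi(x_k)\eta^0_k}{1-\lambda+\lambda\varphi(x_k)},\qquad
M(\lambda,x)=\frac{(1-\lambda)e^x+\lambda\varphi(x)}{1-\lambda+\lambda\varphi(x)}.
\]
For large $\nu$, they are therefore rational functions with no poles in $|\lambda|\le1$. Uniformly on that disc, Taylor expansion in $x$ gives
\[
\log M(\lambda,x)=(1-\lambda)x-\tfrac1{12}\lambda(1-\lambda)^2x^3+O(|x|^5).
\]
For $k\le K$ we have $x_k=\delta$, so $|H_k|\le C\delta^2$ on the disc. Also $H_K(0)\le-\delta^2/(12e)$. By Cauchy's estimate, $|H_K(-1/\nu)|\ge c\delta^2$ for some $c>0$ and all large $\nu$. For $k>K$, since the partial sums of the $x_i$ are bounded,
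\[
H_k(\lambda)=H_K(\lambda)\exp\Big(-\tfrac1{12}\lambda(1-\lambda)^2\sum_{K<i\le k}x_i^3+O(1)\Big).
\]

We combine this formula with \eqref{eq:sums} in two ways. Cauchy's estimate on $|\lambda|=\nu^{-3}$ gives $\max_k|h^n_k|\le C\delta^2\nu^{3n}$, which tends to $0$ for each fixed $n$. On the other hand,
\[
|H_N(-1/\nu)|\ge c\,16^{-\nu}e^{(2+o(1))\nu^2}\to\infty,
\]
so the coefficients of $H_N$ are not all bounded by $1$. Hence the first index $n_\nu$ with $\max_k|h^{n_\nu}_k|>1$ is finite for large $\nu$, and $n_\nu\to\infty$.

\emph{The bounded model.} On each $J_k$, the second coordinate of a response solves a scalar autonomous equation, so it is monotone. If $\max_k|h^n_k|\le1$ in either model, this coordinate therefore stays in $[-2,2]$, and the response is the same in both models. By induction, the two models have the same controls up to $\tilde X(n_\nu)$, and $\max_k|h^{n_\nu}_k|>1$ in both. Summing \eqref{eq:update}, we see that $\tilde X(n_\nu)$ and $\tilde X(n_\nu+1)$ differ by more than $1$ at some grid point. One of them is then at distance more than $1/2$ from $\hat X$. Since $\delta\to0$ and $n_\nu\to\infty$, \eqref{eq:unif} fails.
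\end{proof}

\end{document}
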